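\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:~}}{\hfill$\blacksquare$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dkl}{D_{\mathrm{KL}}}
\newcommand{\stars}{\mathrm{stars}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\DeclareMathOperator*{\Prx}{\mathbf{Pr}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
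\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\hmu}{\hat{\boldsymbol{\mu}}}
\newcommand{\Collect}{\texttt{CollectVariables}}

\title{Finding Relevant Variables of Junta Distributions\\ with the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding the relevant variables of a $k$-junta distribution on $\bits^n$ with subcube conditioning. Chen, Jayaram, Levi and Waingarten \cite{CJLW21} showed that $\tilde{O}(k/\eps^2)\cdot\log n$ queries suffice, by an argument that rests on a robust form of Pisier's inequality. We give a short, elementary proof of their theorem. It has two parts:
\begin{itemize}
\item An inequality for the \emph{squared} norms of mean vectors of random restrictions, obtained from the chain rule for entropy in a random order, and
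\item An algorithm with a single loop, which compares empirical means against a random threshold.
\end{itemize}
The algorithm makes $O\big((k/\eps^2)\log^2(k/\eps)\log(n/\eps)\big)$ queries in the worst case. Besides basic properties of entropy, the proof uses only the inequalities of Pinsker, Hoeffding and Markov.
\end{abstract}

\section{Introduction}

We are concerned with \emph{learning $k$-junta distributions}, a problem introduced by Aliakbarpour, Blais and Rubinfeld \cite{ABR16}. A distribution $p$ on $\bits^n$ is a \emph{junta over} $J\subseteq[n]$ if the probability $p(x)$ is determined by the bits of $x$ in $J$, and it is a \emph{$k$-junta} if this holds for some $J$ of size at most $k$. The hard part of learning such a distribution is to find $J$. From independent samples alone, the learning problem is computationally equivalent to learning sparse parities with noise \cite{Ber25}.

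\medskip
\textbf{Subcube conditioning queries.} In the model of Bhattacharyya and Chakraborty \cite{BC18}, an algorithm may fix the values of any set of coordinates and ask for a fresh sample from $p$ conditioned on those values.\footnote{We only fix coordinates to values seen in an earlier sample, so we never condition on an event of probability zero.} The main theorem of Chen, Jayaram, Levi and Waingarten \cite{CJLW21} says that with $\tilde{O}(k/\eps^2)\cdot\log n$ such queries, and in time $\tilde{O}(k/\eps^2)\cdot n\log n$, one can find at most $k$ variables such that a given $k$-junta $p$ is $\eps$-close in total variation to a junta over them. They also prove a lower bound of $\Omega(\log\binom{n}{k}/\eps^2)$ queries.

Their upper bound has three layers. The first is a theorem of Canonne, Chen, Kamath, Levi and Waingarten \cite{CCKLW21} on random restrictions, which is proved through a robust version of Pisier's inequality. The second iterates that theorem to show that, as long as $p$ is far from the juntas over the variables found so far, the mean vector of a suitable random restriction has large expected norm. The third turns this expectation into an algorithm, by bucketing the biases and doubling a budget. We know of no other proof in the literature, and we ask:
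\begin{quote}
\emph{Can relevant variables be found just as efficiently using textbook tools alone?}
\end{quote}

\paragraph{Other uses of the chain rule.} Chain rules have accompanied subcube conditioning since \cite{BC18}. Closest to our argument are the testers of Blanca, Chen, \v{S}tefankovi\v{c} and Vigoda \cite{BCSV25} and of Adar, Fischer and Levi \cite{AFL24}, which expand a KL divergence along a fixed order of the coordinates. They examine one coordinate at a time, and their query complexity is nearly linear in $n$. Averaging the chain rule over a random order is also a known device. It underlies the area theorem for erasure channels \cite{AKtB04} and correlation rounding \cite{RT12}, and Lemma~\ref{lem:structural} below can be viewed as a dyadic, one-sided relative of the area theorem.

\subsection{Our results}

We answer the question affirmatively, and obtain the theorem of \cite{CJLW21} with explicit logarithmic factors.

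\begin{restatable}[Identifying relevant variables]{theorem}{thmmain}\label{thm:main}
Given $k\in\mathbb{N}$, $\eps\in(0,1/4]$ and subcube conditioning access to any distribution $p$ on $\bits^n$, a randomized algorithm can output a set $\bJ\subseteq[n]$ with $|\bJ|\le k$ using at most
\[
Q=O\left(\frac{k}{\eps^2}\cdot\log^2\frac{k}{\eps}\cdot\log\frac{n}{\eps}\right)\le\tilde{O}\left(\frac{k}{\eps^2}\right)\cdot\log n
\]
queries and $O(nQ)$ time, such that the following holds. Whenever $p$ is a $k$-junta, with probability at least $7/10$ every variable in $\bJ$ is relevant and $p$ is within total variation distance $\eps$ of a junta over $\bJ$.
\end{restatable}

As in \cite{CJLW21}, a learning algorithm follows by estimating the marginal of $p$ on $\bJ$.

\begin{corollary}[Learning junta distributions]\label{cor:learning}
A $k$-junta distribution can be learned to total variation distance $\eps$, with probability at least $2/3$, from $\tilde{O}(k/\eps^2)\cdot\log n+O(2^k/\eps^2)$ subcube conditioning queries.
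\end{corollary}

The junta tester and the lower bounds of \cite{CJLW21} are separate results, which we do not revisit.

\subsection{Technical overview}

We keep the basic strategy of \cite{CCKLW21,CJLW21}. Let $J$ be the set of variables found so far. Draw $\bx\sim p$, leave each coordinate outside $J$ free with probability $2^{-j}$, and fix all remaining coordinates according to $\bx$. We write $\calD_j(p,J)$ for the law of this restriction $\brho$, and $\mu(p_{|\brho})$ for the vector of conditional means of its free coordinates. A free coordinate with nonzero mean must be relevant, so the algorithm looks for biased coordinates and adds them to $J$.

\medskip
\textbf{Squared norms are enough.} Detecting a bias of $\mu_i$ takes about $1/\mu_i^2$ samples, and the same samples serve all coordinates. The natural measure of progress per sample is therefore $\sum_i\mu_i^2$. The structural lemma of \cite{CJLW21} bounds the expectation of $\|\mu\|_2$ from below, a form which their tester uses. For finding variables we only need the expectation of $\|\mu\|_2^2$, and this quantity is a sum over coordinates, so the chain rule applies to it. Let $\Delta(J)$ be the KL divergence between $p$ and the junta obtained from $p$ by rerandomizing all bits outside $J$.

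\begin{restatable}[Main structural lemma]{lemma}{lemstructural}\label{lem:structural}
For every distribution $p$ on $\bits^n$ and every $J\subseteq[n]$,
\[
\sum_{j=1}^{\infty}\ \Ex_{\brho\sim\calD_j(p,J)}\Big[\big\|\mu(p_{|\brho})\big\|_2^2\Big]\ \ge\ \Delta(J).
\]
\end{restatable}

\textbf{Algorithm for identifying relevant variables.} The lemma does not say whether the biases are large and rare or small and frequent, and the algorithm need not know. In each round it picks a threshold $\btau$ uniformly from a fine grid in $(0,1]$, and takes about $(\log n)/\btau$ samples, enough to catch the coordinates with $\mu_i^2\ge\btau$. Coordinate $i$ passes the threshold with probability about $\mu_i^2$, while the expectation of $1/\btau$ is only logarithmic. This is a randomized form of Levin's work investment strategy \cite{Lev85,Gol17}, which \cite{AFL24} also combine with the chain rule. As long as $\Delta(J)>2\eps^2$, a round finds $\Omega(\eps^2/\log(k/\eps))$ new variables in expectation, and there are at most $k$ to find.

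\section{Preliminaries}

Random variables are set in boldface. For $S\subseteq[n]$, we let $\ol{S}=[n]\setminus S$, and $x_S$ denotes the bits of $x$ indexed by $S$. The notation $\tilde{O}(f)$ hides a factor polylogarithmic in $f$. A variable $i$ is \emph{relevant} for $p$ if flipping $x_i$ changes $p(x)$ for some $x$, so a $k$-junta has at most $k$ relevant variables.

\begin{definition}[Restrictions and mean vectors]
For $\rho\in\{-1,1,*\}^n$, let $\stars(\rho)=\{i:\rho_i=*\}$. The distribution $p_{|\rho}$ is the law of $\bx_{\stars(\rho)}$ for $\bx\sim p$, given that $\bx$ agrees with $\rho$ outside $\stars(\rho)$. Its mean is denoted by $\mu(p_{|\rho})\in[-1,1]^{\stars(\rho)}$.
\end{definition}

If $i\in\stars(\rho)$ is not relevant, then $p_{|\rho}$ is invariant under flipping bit $i$, and so $\mu(p_{|\rho})_i=0$.

\begin{definition}[Random restrictions]
For $J\subseteq[n]$ and an integer $j\ge1$, a draw $\brho\sim\calD_j(p,J)$ is generated with one query, as follows. Put each $i\in\ol{J}$ into a set $\bS$ independently with probability $2^{-j}$, and independently draw $\bx\sim p$. Then $\brho$ equals $*$ on $\bS$ and agrees with $\bx$ elsewhere.
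\end{definition}

Entropy $H$ and KL divergence $\dkl$ are taken with natural logarithms. We use the following standard facts; see \cite{CT06} for the first two and \cite{Hoe63} for the third.

\begin{fact}\label{fact:standard}
For random variables and distributions on finite sets:
\begin{enumerate}
\item \emph{(Chain rule and conditioning)} $H(\bX,\bY\mid\bZ)=H(\bX\mid\bZ)+H(\bY\mid\bX,\bZ)$, and $H(\bX\mid\bY,\bZ)\le H(\bX\mid\bZ)$.
\item \emph{(Pinsker)} $2\,\dtv(p,q)^2\le\dkl(p\,\|\,q)$.
\item \emph{(Hoeffding)} The average of $m$ independent $\pm1$-valued variables deviates from its expectation by $\delta$ or more with probability at most $2e^{-m\delta^2/2}$.
\end{enumerate}
\end{fact}

\begin{definition}[Divergence from a junta]
Let $\bx\sim p$ and $J\subseteq[n]$. Let $p^J$ be the junta over $J$ given by $p^J(x)=2^{-|\ol{J}|}\cdot\Prx[\bx_J=x_J]$, and let
\[
\Delta(J)=\dkl\big(p\,\|\,p^J\big)=|\ol{J}|\ln2-H\big(\bx_{\ol{J}}\mid\bx_J\big).
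\]
\end{definition}

We have $\Delta([n])=0$, and for $i\notin J$ the chain rule gives
\begin{equation}\label{eq:chain}
\Delta(J)-\Delta(J\cup\{i\})=\ln2-H(\bx_i\mid\bx_J)\ge0.
\end{equation}
In particular, adding variables to $J$ never increases $\Delta(J)$.

\section{Finding Relevant Variables}

This section proves the main theorem using Lemma~\ref{lem:structural}, which is established in Section~\ref{sec:structural}.

\thmmain*

We may assume $1\le k<n$, since otherwise we can output $\emptyset$ or $[n]$ without any queries. The algorithm, $\Collect$, appears in Figure~\ref{fig:collect}. Call a coordinate $i\in\stars(\brho)$ \emph{heavy} in a given round if $\mu(p_{|\brho})_i^2\ge\btau$. A heavy coordinate is relevant and is not yet in $J$. The next lemma counts them.

\begin{figure}[t!]
\begin{framed}
\noindent Algorithm $\Collect\,(p,k,\eps)$

\medskip
\noindent{\bf Input:} A subcube conditioning oracle for $p$, an integer $1\le k<n$, and $\eps\in(0,1/4]$.

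\noindent{\bf Output:} A set of at most $k$ variables.

\begin{enumerate}
\item Start with $J=\emptyset$, and set
\[
L=\left\lceil\log_2\frac{2k}{\eps^2}\right\rceil,\quad M=2^L,\quad T=\left\lceil\frac{20kL}{\eps^2}\right\rceil,\quad s=\big\lceil8\ln(20nT)\big\rceil,\quad Q=20sLT.
\]
\item Perform $T$ rounds of the following. If query number $Q+1$ is ever needed, stop and output $\emptyset$.
\begin{enumerate}
\item Draw $\bj\in[L]$ and $\btau\in\{1/M,2/M,\ldots,1\}$ uniformly and independently, and then draw $\brho\sim\calD_{\bj}(p,J)$.
\item Take $\lceil s/\btau\rceil$ samples from $p_{|\brho}$, and let $\hmu$ be their average. Add to $J$ every $i\in\stars(\brho)$ with $|\hmu_i|\ge\sqrt{\btau}/2$.
\end{enumerate}
\item Output $J$ if $|J|\le k$, and $\emptyset$ otherwise.
\end{enumerate}
\end{framed}
\vspace{-0.3cm}
\caption{The $\Collect$ algorithm.}\label{fig:collect}
\end{figure}

\begin{lemma}\label{lem:round}
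Let $p$ be a $k$-junta. In a round that starts from any set $J$ with $\Delta(J)>2\eps^2$, the expected number of heavy coordinates is at least $\eps^2/L$.
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:main} assuming Lemma~\ref{lem:round}}
The algorithm never makes more than $Q$ queries, and $Q$ has the stated order because $L=O(\log(k/\eps))$ and $s=O(\log(n/\eps))$. Each query is processed in time $O(n)$ and each restriction is drawn in time $O(nL)$, so the running time is $O(nQ)$.

Now let $p$ be a $k$-junta, and let $K$ be its set of relevant variables. Imagine running all $T$ rounds with no limit on the number of queries. Let $\bJ_t$ be the set held after round $t$, with $\bJ_0=\emptyset$. Conditioned on everything before step (b) of a round, Hoeffding's inequality gives, for each $i\in\stars(\brho)$,
\begin{equation}\label{eq:hoeffding}
\Prx\Big[\big|\hmu_i-\mu(p_{|\brho})_i\big|\ge\sqrt{\btau}/2\Big]\le2e^{-s/8}\le\frac{1}{10nT}.
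\end{equation}
We show that each of three bad events has probability at most $1/10$.

\emph{More than $Q$ queries are made.} A round makes $1+\lceil s/\btau\rceil\le2s/\btau$ queries. Since $L\ge5$, we have $\Ex[1/\btau]=\sum_{a=1}^M1/a\le1+L\ln2\le L$. The expected total is thus at most $2sLT=Q/10$, and Markov's inequality applies.

\emph{The set $\bJ_T$ is not contained in $K$.} An irrelevant coordinate has mean zero, so it can only be added when the event in (\ref{eq:hoeffding}) occurs. Take a union bound over the $n$ coordinates and the $T$ rounds.

\emph{The divergence $\Delta(\bJ_T)$ exceeds $2\eps^2$.} Let $\bY_t$ be the number of elements of $K$ added in round $t$, so that $\sum_t\bY_t\le k$ always. By (\ref{eq:hoeffding}), each heavy coordinate is added with probability at least $1/2$. Hence Lemma~\ref{lem:round} gives $\Ex[\bY_t\mid\bJ_{t-1}]\ge\eps^2/(2L)$ whenever $\Delta(\bJ_{t-1})>2\eps^2$. As $\Delta(\bJ_{t-1})\ge\Delta(\bJ_T)$ by (\ref{eq:chain}),
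\[
k\ \ge\ \sum_{t=1}^T\Ex[\bY_t]\ \ge\ \frac{\eps^2}{2L}\sum_{t=1}^T\Prx\big[\Delta(\bJ_{t-1})>2\eps^2\big]\ \ge\ 10k\cdot\Prx\big[\Delta(\bJ_T)>2\eps^2\big].
\]

With probability at least $7/10$, none of these events occurs. The algorithm then outputs $\bJ=\bJ_T\subseteq K$, and $\dtv(p,p^{\bJ})\le\sqrt{\Delta(\bJ)/2}\le\eps$ by Pinsker's inequality.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:round}}
Let $\bZ$ be the number of heavy coordinates, and let $W_j$ be the $j$th term of the sum in Lemma~\ref{lem:structural}. For $\brho\sim\calD_j(p,J)$, the expected number of relevant coordinates in $\stars(\brho)$ is at most $k2^{-j}$, and only these can have nonzero mean. A coordinate with mean $\mu_i$ is heavy with probability $\lfloor M\mu_i^2\rfloor/M\ge\mu_i^2-1/M$ over the choice of $\btau$. Summing over the relevant coordinates in $\stars(\brho)$, we get
\[
W_j\le k2^{-j}\qquad\text{and}\qquad\Ex[\bZ\mid\bj=j]\ge W_j-\frac{k2^{-j}}{M}.
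\]
The first bound gives $\sum_{j>L}W_j\le k/M$. The second bound, Lemma~\ref{lem:structural} and $M\ge2k/\eps^2$ then yield
\[
L\cdot\Ex[\bZ]\ \ge\ \sum_{j=1}^LW_j-\frac{k}{M}\ \ge\ \sum_{j=1}^{\infty}W_j-\frac{2k}{M}\ \ge\ \Delta(J)-\eps^2\ >\ \eps^2,
\]
as claimed.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:learning}}
Apply Theorem~\ref{thm:main} with $\eps/2$. Its proof shows that, with probability at least $7/10$, the output $J$ satisfies $\dtv(p,p^J)\le\eps/2$. Let $q$ be the marginal of $p$ on $J$, and form its empirical estimate from $N$ fresh samples. The expected total variation error is at most $\frac12\sum_y\sqrt{q(y)/N}\le\frac12\sqrt{2^k/N}$. For $N=\lceil900\cdot2^k/\eps^2\rceil$, Markov's inequality shows that the error exceeds $\eps/2$ with probability at most $1/30$. Output the estimate, extended by uniform bits on $\ol{J}$. It is $\eps$-close to $p$ with probability at least $7/10-1/30=2/3$.
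\end{proofof}

\section{Proof of the Main Structural Lemma}\label{sec:structural}

It remains to prove the structural lemma, which we recall here.

\lemstructural*

\begin{proofof}{Lemma~\ref{lem:structural}}
Let $\bx\sim p$. For $i\in S\subseteq[n]$, let
\[
v_i(S)=\Ex\Big[\Ex\big[\bx_i\mid\bx_{\ol{S}}\big]^2\Big]
\]
be the expected squared bias of coordinate $i$ when $S$ is the set of free coordinates. Since $\ln(1+z)\le z$, the entropy of a $\pm1$-valued variable with mean $a$ falls short of $\ln2$ by
\[
\frac{1+a}{2}\ln(1+a)+\frac{1-a}{2}\ln(1-a)\ \le\ \frac{1+a}{2}\cdot a-\frac{1-a}{2}\cdot a\ =\ a^2.
\]
Applying this to $\bx_i$ given each value of $\bx_{\ol{S}}$, and averaging, we obtain
\begin{equation}\label{eq:bit}
\ln2-H\big(\bx_i\mid\bx_{\ol{S}}\big)\le v_i(S).
\end{equation}

Give each $i\in\ol{J}$ an independent geometric \emph{level} $\bell_i\in\{1,2,\ldots\}$, so that
\begin{equation}\label{eq:levels}
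\Prx[\bell_i=j]=\Prx[\bell_i>j]=2^{-j}\qquad\text{for every }j\ge1.
\end{equation}
The set $\bS_j=\{i\in\ol{J}:\bell_i>j\}$ is then distributed as the set of stars of $\brho\sim\calD_j(p,J)$.

Fix the levels for the moment, and add the coordinates of $\ol{J}$ to $J$ one at a time, in increasing order of level and with ties broken arbitrarily. Let $A_i$ be the set built up just before $i$ is added. It is disjoint from $S_{\ell_i}\cup\{i\}$. Telescoping (\ref{eq:chain}), and then using (\ref{eq:bit}) and the fact that conditioning does not increase entropy, we get
\begin{equation}\label{eq:telescope}
\Delta(J)=\sum_{i\in\ol{J}}\Big(\ln2-H\big(\bx_i\mid\bx_{A_i}\big)\Big)\le\sum_{i\in\ol{J}}v_i\big(S_{\ell_i}\cup\{i\}\big).
\end{equation}

Now average (\ref{eq:telescope}) over the levels. For fixed $i$ and $j$, the set $\bS_j\cup\{i\}$ is independent of $\bell_i$. By (\ref{eq:levels}) we may therefore replace the event $\bell_i=j$ by the event $\bell_i>j$, which says that $i\in\bS_j$:
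\begin{align*}
\Delta(J)&\le\sum_{j=1}^{\infty}\sum_{i\in\ol{J}}\Ex\Big[\mathbf{1}\{\bell_i=j\}\cdot v_i\big(\bS_j\cup\{i\}\big)\Big]\\
&=\sum_{j=1}^{\infty}\sum_{i\in\ol{J}}\Ex\Big[\mathbf{1}\{\bell_i>j\}\cdot v_i\big(\bS_j\cup\{i\}\big)\Big]
=\sum_{j=1}^{\infty}\Ex\Bigg[\sum_{i\in\bS_j}v_i(\bS_j)\Bigg].
\end{align*}
By the definition of $v_i$, the $j$th term of the last sum equals $\Ex_{\brho\sim\calD_j(p,J)}\big[\|\mu(p_{|\brho})\|_2^2\big]$.
\end{proofof}

\end{document}
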